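\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathsf b}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Vanishing potentials and degenerate configurations]{Multibubble analysis in the Brezis--Nirenberg problem: vanishing potentials and degenerate configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study blowing-up positive solutions of
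$-\Delta u_\eps+\eps Vu_\eps=N(N-2)u_\eps^{(N+2)/(N-2)}$
on a bounded domain of $\R^N$, $N\ge4$, with Dirichlet boundary conditions. For $V<0$, K\"onig and Laurain showed that such solutions split into finitely many isolated bubbles. We prove that this remains true for $V\le 0$, negative on the boundary, if $N\le14$ and $V\in C^{N-4}\cap C^1$. Both restrictions are sharp. In particular, for every $N\ge15$ there is a smooth $V\le0$ with a single zero at which arbitrarily many bubbles accumulate. When the interaction matrix of the bubbles is singular, we replace the known one-sided bound on the concentration speed by an exact limit, given by a renormalized volume. We show that this regime occurs in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\Omega\subset\R^N$ is a smooth bounded domain and $N\ge4$. We are interested in sequences of solutions of
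\begin{equation}\label{eq}
-\Delta u_\eps+\eps Vu_\eps=N(N-2)u_\eps^{\frac{N+2}{N-2}},\quad u_\eps>0\ \text{ in }\Omega,\qquad u_\eps=0\ \text{ on }\partial\Omega,
\end{equation}
such that $\|u_\eps\|_\infty\to\infty$. Here $\eps\ge0$ runs through a sequence tending to zero. No bound on the energy is assumed.

The problem goes back to Brezis and Nirenberg \cite{BN}, and the study of its blow-up to Brezis and Peletier \cite{BP}. Solutions with one peak were described by Rey \cite{Rey89} and Han \cite{Han}, and for non-constant $V$ by Molle and Pistoia \cite{MoP}. The matrix which governs the interaction of several peaks appears in the work of Bahri, Li and Rey \cite{BLR}. Multi-peak solutions with a positive definite matrix were constructed in \cite{MuP,PRV}.

To our knowledge, the most complete description of arbitrary blow-up sequences is that of K\"onig and Laurain \cite{KL}; see \cite{KL3} for $N=3$. Assuming $V\in C^1(\overline\Omega)$ and $V<0$ on $\overline\Omega$, they show that there are finitely many isolated bubbles, and they locate them. Their theorem leaves three questions open. The first, raised in \cite[Remarks 1.2(d)]{KL}, is whether $V<0$ can be relaxed, and whether clusters, unbounded energy or boundary concentration can otherwise occur. The second concerns singular interaction matrices, for which the speed of concentration is only bounded from one side. The third is the uniqueness of the speed when $N=5$.

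Potentials with zeros have been considered in the related local compactness problem, by Niu, Peng and Xiong \cite{NPX} and by Niu, Tang and Zhou \cite{NTZ}. These authors impose a sign on the Laplacian of the potential at or near its zeros. We show that no such condition is needed up to dimension $14$, and that some condition is needed from dimension $15$ on. The situation resembles that of the Yamabe problem \cite{KMS,Br,BM}, from which we borrow two ideas. One is to reduce the a priori analysis to a positivity property of Taylor polynomials. The other is to glue rescaled polynomials into a counterexample when positivity fails.

\subsection{Main results}

We write $\gamma=\frac{N-2}2$, $p=\frac{N+2}{N-2}$, $2^*=p+1$, $c_N=N(N-2)$ and $\omega=|\mathbb S^{N-1}|$. The ball with centre $y$ and radius $r$ is $\bb_r(y)$, and $\bb_r=\bb_r(0)$. The bubbles are
\[
B_{\mu,y}(x)=\mu^\gamma(\mu^2+|x-y|^2)^{-\gamma},\qquad B=B_{1,0}.
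\]
Let $G(x,y)=|x-y|^{2-N}-H(x,y)$ be the Dirichlet Green's function, normalized by $-\Delta_xG=2\gamma\omega\,\delta_y$, and let $\phi(x)=H(x,x)$. Denote by $\Omega^n_*$ the set of $n$-tuples of distinct points of $\Omega$. For $\bm x\in\Omega_*^n$, the matrix $M(\bm x)$ has diagonal entries $\phi(x_i)$ and off-diagonal entries $-G(x_i,x_j)$. By the Perron--Frobenius theorem, its lowest eigenvalue $\rho(\bm x)$ is simple and has a positive eigenvector $\bm\Lambda(\bm x)$, which we normalize by $\Lambda_1=1$. For $\tau\ge0$ and $\bm\lambda\in(0,\infty)^n$, set
\[
F_\tau(\bm\lambda,\bm x)=\frac12\langle\bm\lambda,M(\bm x)\bm\lambda\rangle+\frac{\gamma\tau}2\sum_iV(x_i)\lambda_i^{2/\gamma}.
\]
With $w=\sum_j\lambda_jG(\cdot,x_j)$ and $h_i=w-\lambda_i|\cdot-x_i|^{2-N}$, we have
\begin{equation}\label{dF}
\partial_{\lambda_i}F_0=(M\bm\lambda)_i=-h_i(x_i),\qquad \nabla_{x_i}F_0=-\lambda_i\nabla h_i(x_i).
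\end{equation}
At a critical point of $F_0$ we therefore have $h_i=\cO(|x-x_i|^2)$, and near $x_i$
\begin{equation}\label{wexp}
w^{2^*}=\lambda_i^{2^*}|x-x_i|^{-2N}+2^*\lambda_i^p|x-x_i|^{-N-2}h_i+\cO(1).
\end{equation}
The middle term has zero spherical means. Hence the limit
\begin{equation}\label{Rdef}
\cR(\bm\lambda,\bm x)=\lim_{r\to0}\Big(\int_{\Omega\setminus\bigcup_i\bb_r(x_i)}w^{2^*}-\frac{\omega}{Nr^N}\sum_i\lambda_i^{2^*}\Big)
\end{equation}
exists. It is the renormalized volume of the scalar-flat metric $w^{4/(N-2)}dx^2$. Finally, put
\[
\Psi(\mu,y)=\int_\Omega|V|B_{\mu,y}^2,\qquad
\sigma(\mu)=\begin{cases}\mu^2\int_{\R^N}B^2&\text{if }N\ge5,\\ \omega\mu^2\ln\mu^{-1}&\text{if }N=4.\end{cases}
\]

\begin{theorem}\label{main}
Let $V\in C^1(\overline\Omega)$ satisfy $V\le0$ in $\Omega$ and $V<0$ on $\partial\Omega$. Assume one of the following.
\begin{itemize}
\item[(H1)] $4\le N\le14$ and $V\in C^{N-4}(\overline\Omega)$.
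\item[(H2)] $N\ge4$, and $V$ is superharmonic near its zero set, which may be empty.
\end{itemize}
Let $u_\eps$ solve \eqref{eq} with $\|u_\eps\|_\infty\to\infty$. Then the following holds along a subsequence.
\begin{enumerate}[(i)]
\item \textbf{Concentration.} There are $n\in\mathbb N$ and critical points $x_{1,\eps},\dots,x_{n,\eps}$ of $u_\eps$ with $\bm x_\eps\to\bm x_0\in\Omega^n_*$. The scales $\mu_{i,\eps}:=u_\eps(x_{i,\eps})^{-1/\gamma}$ tend to $0$, and with $\mu_\eps:=\mu_{1,\eps}$ we have $(\mu_{i,\eps}/\mu_\eps)^\gamma\to\lambda_{i,0}\in(0,\infty)$. Moreover,
\begin{gather*}
\mu_{i,\eps}^\gamma u_\eps(x_{i,\eps}+\mu_{i,\eps}\,\cdot)\to B\ \text{ in }C^1_{\rm loc}(\R^N),\qquad u_\eps\le C\sum_iB_{\mu_{i,\eps},x_{i,\eps}},\\
\mu_\eps^{-\gamma}u_\eps\to\sum_i\lambda_{i,0}G(\cdot,x_{i,0})\ \text{ in }C^1_{\rm loc}(\overline\Omega\setminus\{x_{1,0},\dots,x_{n,0}\}).
\end{gather*}
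In particular, the energy of $u_\eps$ is bounded.

\item \textbf{Balance.} We have $\rho(\bm x_0)\ge0$ and, for every $i$,
\[
\lim_{\eps\to0}\eps\mu_\eps^{2-N}\mu_{i,\eps}\,\partial_\mu\Psi(\mu_{i,\eps},x_{i,\eps})=4\gamma^2\omega\,\lambda_{i,0}\,(M(\bm x_0)\bm\lambda_0)_i\ge0 .
\]

\item \textbf{Blow-up rate.} Suppose that $V(x_{i,0})<0$ for at least one $i$. Then
\[
\tau_\eps:=\frac{\eps\,\sigma(\mu_\eps)}{2\gamma^2\omega\,\mu_\eps^{N-2}}\to\tau_0\in[0,\infty),
\]
and $(\bm\lambda_0,\bm x_0)$ is a critical point of $F_{\tau_0}$.
\begin{itemize}
\item If $\rho(\bm x_0)>0$, then $\tau_0>0$, and $(\tau_0,\bm\lambda_0)$ is uniquely determined by $\Omega$, $V$ and $\bm x_0$.
\item If $\rho(\bm x_0)=0$, then $\tau_0=0$, $\nabla\rho(\bm x_0)=0$, $\bm\lambda_0=\bm\Lambda(\bm x_0)$, and
\begin{equation}\label{rate}
\lim_{\eps\to0}\frac{\tau_\eps}{\mu_\eps^2}=-\frac{N\,\cR(\bm\lambda_0,\bm x_0)}{\omega\sum_i|V(x_{i,0})|\lambda_{i,0}^{2/\gamma}}.
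\end{equation}
In particular, $\cR(\bm\lambda_0,\bm x_0)\le0$.
\end{itemize}
\end{enumerate}
\end{theorem}

The restrictions on the dimension, the regularity and the boundary values are all needed.

\begin{theorem}\label{sharp}
Let $\Omega$ be any smooth bounded domain and $x_*\in\overline\Omega$. In each of the following cases there are $V$, with $V(x_*)=0$ and $V<0$ on $\overline\Omega\setminus\{x_*\}$, and solutions $u_\eps$ of \eqref{eq} with the stated properties, such that $\int_{\Omega\setminus\bb_\delta(x_*)}|\nabla u_\eps|^2\to0$ for all $\delta>0$.
\begin{enumerate}[(a)]
\item $N\ge15$, $V\in C^\infty(\overline\Omega)$ and $\int_\Omega|\nabla u_\eps|^2\to\infty$.
\item $N\ge6$, $V\in C^s(\overline\Omega)$ for any given $s\in[1,N-4)$, and $\int_\Omega|\nabla u_\eps|^2\to\infty$.
\item $N\ge5$, $x_*\in\partial\Omega$, $V\in C^\infty(\overline\Omega)$, and $u_\eps$ consists of one bubble.
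\end{enumerate}
\end{theorem}

The degenerate regime does occur, with a non-zero limit in \eqref{rate}.

\begin{theorem}\label{example}
For every $N\ge4$ there are a smooth bounded domain $\Omega$, a smooth $V<0$ on $\overline\Omega$, and a blow-up sequence for \eqref{eq} with $n=2$, $\rho(\bm x_0)=0$ and $\cR(\bm\lambda_0,\bm x_0)<0$.
\end{theorem}

\begin{remarks}
\begin{enumerate}[(a)]
\item Let $1\le s\le\infty$. By Theorems \ref{main} and \ref{sharp}, conclusion (i) holds for all $V\in C^s(\overline\Omega)$ with $V\le0$ and $V|_{\partial\Omega}<0$ \emph{if and only if} $N\le14$ and $s\ge N-4$. The threshold comes from a Hankel determinant which has the sign of $44-3N$. For $N\ge7$, conclusion (i) also fails for some smooth sign-changing $V$; see the end of Section \ref{sec:sharp}.

\item The case $V<0$ is contained in (H2). For $\rho(\bm x_0)>0$, part (iii) is then the statement of \cite{KL} in another normalization, except that uniqueness for $N=5$ is new. For $\rho(\bm x_0)=0$, it is shown in \cite{KL} that $\tau_\eps=\cO(\mu_\eps^2)$. Formula \eqref{rate} identifies the limit, and Theorem \ref{example} shows that the order is optimal. We do not revisit the higher-order pointwise expansions of \cite{KL}, and our proof does not use them.

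\item Taking $\eps=0$ and $V=-1$ gives a compactness criterion. The positive solutions of $-\Delta u=c_Nu^p$ with $u|_{\partial\Omega}=0$ are uniformly bounded, unless some configuration $\bm x$ satisfies $\rho=0$, $\nabla\rho=0$ \emph{and} $\cR(\bm\Lambda(\bm x),\bm x)=0$.

\item Some cases remain open. If $\cR=0$, then \eqref{rate} only gives $\tau_\eps=o(\mu_\eps^2)$. If $V$ vanishes at all the concentration points, our only information on the speed is (ii). The potential in Theorem \ref{example} is not constant; it corresponds to a constant potential on a domain of the round sphere.
\end{enumerate}
\end{remarks}

The paper is organized as follows. Section \ref{sec:asym} contains the sign estimate which replaces the hypothesis $V<0$. The two expansions behind the blow-up rate are derived in Section \ref{sec:exp}, and Theorem \ref{main} is proved in Section \ref{sec:proof}. Section \ref{sec:constr} is devoted to the examples. The appendices contain the computations with polynomials, the separation of the bubbles and the Pohozaev identities.

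\section{Asymptotic analysis}\label{sec:asym}

From now on $f=-V\ge0$. Until the end of Section \ref{sec:proof}, and in Appendix \ref{app:sep}, we assume the hypotheses of Theorem \ref{main}. We often omit the index $\eps$.

\begin{proposition}\label{conc}
Assertion (i) of Theorem \ref{main} holds.
\end{proposition}

This is proved in Appendix \ref{app:sep} along classical lines. The sign of $V$ enters only through Proposition \ref{local} below, which we establish first.

\subsection{The sign of the potential term}

For $\bb_r(y)\subset\Omega$, let $\cD u=(x-y)\cdot\nabla u+\gamma u$ and
\[
I=-\int_{\bb_r(y)}fB_{\mu,y}\,\cD B_{\mu,y}=\frac\mu2\,\partial_\mu\int_{\bb_r(y)}fB_{\mu,y}^2,\qquad J=\int_{\bb_r(y)}fB_{\mu,y}^2 .
\]
After rescaling,
\[
I=\mu^2\int_{\bb_{r/\mu}}f(y+\mu x)K(x)\,dx,\qquad K=\gamma\,\frac{|x|^2-1}{|x|^2+1}\,B^2 .
\]
The kernel $K$ is negative on the unit ball, so $f\ge0$ does not by itself give a sign to $I$.

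\begin{lemma}\label{sign}
There are $c,C,R>0$ such that $I\ge cJ-C\mu^{N-2}r^{4-N}$ whenever $\bb_r(y)\subset\Omega$ and $r\ge R\mu$.
\end{lemma}

\begin{proof}
Since $r\le\operatorname{diam}\Omega$, errors of size $\cO(\mu^{N-2})$ are admissible.

Assume (H1) with $N\ge5$. We claim that there are $R\ge2$ and $c>0$ such that
\begin{equation}\label{polyR}
\int_{\bb_R}QK\ge c\int_{\bb_R}QB^2
\end{equation}
for all polynomials $Q$ of degree at most $N-5$ which are non-negative on $\bb_R$. If not, \eqref{polyR} fails with $R=j$ and $c=1/j$ for some $Q_j$ of unit norm. A subsequence converges to a non-zero polynomial $Q\ge0$ on $\R^N$. As $(1+|x|)^{N-5}B^2$ is integrable, we get $\int_{\R^N}QK\le0$. This contradicts Lemma \ref{moments}.

Now let $Q$ be the Taylor polynomial of degree $N-5$ of $x\mapsto f(y+\mu x)$, plus $C\mu^{N-4}$ with $C$ large. On $\bb_R$ we have $Q\ge f(y+\mu\,\cdot)\ge0$ and $Q-f(y+\mu\,\cdot)=\cO(\mu^{N-4})$. So \eqref{polyR} gives
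\[
\int_{\bb_R}f(y+\mu x)K\ge c\int_{\bb_R}f(y+\mu x)B^2-C\mu^{N-4}.
\]
For $N=4$ this inequality is trivial, with $R=2$. Outside $\bb_R$ we have $K\ge\frac35\gamma B^2$. Adding the two regions and multiplying by $\mu^2$ proves the lemma.

Assume (H2). By compactness there is $r_0>0$ such that, for every $y\in\Omega$, either $f$ is subharmonic on $\bb_{r_0}(y)\subset\Omega$, or $r_0|\nabla f|\le f$ on $\bb_{r_0}(y)\cap\Omega$. In both cases, the mean $\bar f(t)$ of $f$ over $\partial\bb_t(y)$ satisfies $\bar f+\frac t2\bar f'\ge\frac12\bar f$ for $t\le\min(r,r_0)$. We apply \eqref{ibp} to $B_{\mu,y}$. The boundary term is $\cO(\mu^{N-2}r^{4-N})$, and the region $|x-y|>r_0$ contributes $\cO(\mu^{N-2})$. The lemma follows with $c=\frac12$.
\end{proof}

\subsection{The balance at one bubble}

\begin{proposition}\label{local}
Let $y=y_\eps$, $\mu=\mu_\eps$ and $r=r_\eps$ satisfy $\bb_{2r}(y)\subset\Omega$ and $r/\mu\to\infty$. Suppose that
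\begin{enumerate}[(a)]
\item $\mu^\gamma u(y+\mu\,\cdot)\to B$ locally uniformly,
\item $u\le CB_{\mu,y}$ on $\bb_{2r}(y)$,
\item $r^{N-2}\mu^{-\gamma}u(y+r\,\cdot)\to|x|^{2-N}+h$ in $C^1_{\rm loc}(\bb_2\setminus\{0\})$, with $h$ harmonic in $\bb_2$.
\end{enumerate}
Then, on $\bb_r(y)$,
\begin{equation}\label{ptw}
|u-B_{\mu,y}|+|x-y|\,|\nabla(u-B_{\mu,y})|\le o(1)B_{\mu,y}+C\mu^\gamma r^{2-N}.
\end{equation}
Moreover, with $\theta_\eps=\eps(r/\mu)^{N-2}$, we have $h(0)\le0$, $\theta_\eps J=\cO(1)$, and
\begin{equation}\label{locbal}
\theta_\eps I\to-2\gamma^2\omega\,h(0),\qquad \theta_\eps r\int_{\bb_r(y)}u^2\nabla f\to-4\gamma\omega\nabla h(0).
\end{equation}
\end{proposition}

\begin{proof}
Take $y=0$. By (a) and (b), on $\bb_{2r}$,
\[
|\Delta(u-B_{\mu,0})|\le o(1)\,\mu^{-\gamma-2}(1+|x|/\mu)^{-N-1}+C\eps B_{\mu,0}.
\]
The Newtonian potential of the right side, restricted to $\bb_{2r}$, is at most $(o(1)+C\eps r^2)B_{\mu,0}$ there. The harmonic remainder is bounded by its boundary values, which are $\cO(\mu^\gamma r^{2-N})$. This bounds $u-B_{\mu,0}$ on $\bb_{2r}$. Interior gradient estimates on the balls $\bb_{(\mu+|x|)/4}(x)$ complete the proof of \eqref{ptw}.

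Since $\int_{\bb_r}B_{\mu,0}\lesssim\mu^\gamma r^2$, it follows that
\[
-\int_{\bb_r}fu\,\cD u=I+o(J)+\cO(\mu^{N-2}r^{4-N}).
\]
Multiply \eqref{poh1} by $(r/\mu)^{N-2}$ and use (c) and \eqref{pohw}. As $\theta_\eps\mu^{N-2}r^{4-N}=\eps r^2\to0$, we get
\[
\theta_\eps(I+o(J))\to-2\gamma^2\omega\,h(0).
\]
By Lemma \ref{sign}, the left side is at least $\frac c2\theta_\eps J-o(1)$. Hence $h(0)\le0$, $\theta_\eps J$ is bounded, and the first limit in \eqref{locbal} holds. The second follows from \eqref{poh2}, multiplied by $r(r/\mu)^{N-2}$, and \eqref{pohw}.
\end{proof}

\section{The main expansions}\label{sec:exp}

We use the notation of Theorem \ref{main}(i), and let $w$ be the function associated with $(\bm\lambda_0,\bm x_0)$. Fix $\delta>0$ such that the balls $\bb_{3\delta}(x_{i,0})$ are disjoint and contained in $\Omega$. Proposition \ref{local} applies with $(y,\mu,r)=(x_{i,\eps},\mu_{i,\eps},\delta)$ and $h=\delta^{N-2}\lambda_{i,0}^{-1}h_i(x_{i,0}+\delta\,\cdot)$. Let $I_i$ be the corresponding quantity $I$. In view of \eqref{dF}, the limits \eqref{locbal} take the following form.

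\begin{proposition}\label{first}
For every $i$, with the right sides evaluated at $(\bm\lambda_0,\bm x_0)$,
\[
\eps\mu_\eps^{2-N}I_i\to2\gamma^2\omega\,\lambda_{i}\,\partial_{\lambda_i}F_0\ge0,\qquad
\eps\mu_\eps^{2-N}\int_{\bb_\delta(x_{i,\eps})}u^2\nabla f\to4\gamma\omega\,\nabla_{x_i}F_0 .
\]
\end{proposition}

Since $\mu^{N-2}=o(\sigma(\mu))$, estimate \eqref{ptw} also shows that
\begin{equation}\label{L2}
\int_{\bb_r(y_\eps)}g\,u^2=\big(g(x_{i,0})+o(1)\big)\lambda_{i,0}^{2/\gamma}\sigma(\mu_\eps)
\end{equation}
for continuous $g$, fixed $r\le\delta$ and $y_\eps\to x_{i,0}$. Note further that $\eps\le o(1)\tau_\eps$.

In the degenerate case, the next order is given by the following expansion.

\begin{proposition}\label{second}
Suppose that $\tau_\eps\to0$ and that $(\bm\lambda_0,\bm x_0)$ is a critical point of $F_0$. Then there are $(\bm a_\eps,\bm y_\eps)\to(\bm\lambda_0,\bm x_0)$ such that
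\begin{gather}
\nabla F_0(\bm a_\eps,\bm y_\eps)=\cO(\tau_\eps+\mu_\eps^2),\label{gradsmall}\\
\tau_\eps\sum_if(x_{i,0})\lambda_{i,0}^{2/\gamma}=2F_0(\bm a_\eps,\bm y_\eps)-\frac N\omega\,\cR(\bm\lambda_0,\bm x_0)\,\mu_\eps^2+o(\tau_\eps+\mu_\eps^2).\label{exp2}
\end{gather}
\end{proposition}

\begin{proof}
Write $\mu=\mu_\eps$, $v=\mu^{-\gamma}u$ and $\cG[g]=(2\gamma\omega)^{-1}\int_\Omega G(\cdot,z)g(z)\,dz$. Then
\begin{equation}\label{vrep}
v=c_N\mu^2\cG[v^p]+\eps\cG[fv],\qquad v\lesssim\sum_j(\mu+|x-x_{j,\eps}|)^{2-N}.
\end{equation}
Let $a_j$ be the mass and $y_j$ the barycentre of the measure $(2\gamma\omega)^{-1}c_N\mu^2v^p\,dx$ on $\bb_\delta(x_{j,\eps})$. By dominated convergence, $a_j\to\lambda_{j,0}$ and $y_j=x_{j,\eps}+o(\mu)$. We set $w_\eps=\sum_ja_jG(\cdot,y_j)$.

\emph{Step 1: second moments.} We claim that, for fixed $r\in(0,\delta/2)$,
\begin{equation}\label{quad}
\Big|\int_{\bb_r(y_j)}k\,v^p\Big|\le Cr+o(1)
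\end{equation}
uniformly over harmonic $k$ with $|k|\le|x-y_j|^2$ on $\bb_r(y_j)$. Here $C$ does not depend on $r$.

Take $y_j=0$ and $t=|x|\in[\mu,\delta/2]$. In \eqref{vrep}, the regular part of $G$ and the sources outside $\bb_\delta(x_{j,\eps})$ contribute $\cO(1)$ to $v(x)$. The term containing $\eps$ contributes $\cO(t^{3-N})$. In the remaining integral we replace $|x-z|^{2-N}$ by $t^{2-N}$. Since $\mu^2v^p\lesssim\mu^2(\mu+|z|)^{-N-2}$, this costs $\cO(\mu t^{1-N})$ on $|z|<t/2$ and $\cO(\mu^2t^{-N})$ on $|z|>t/2$. Therefore
\[
v(x)^p=a_j^p\,t^{-N-2}\big(1+\cO(\mu/t+t)\big).
\]
The spherical means of $k$ vanish, so any radial function may be subtracted from $v^p$ in \eqref{quad}. The annulus $R\mu<t<r$ thus contributes at most
\[
C\int_{R\mu}^r\Big(\frac\mu t+t\Big)\frac{dt}t\le C\Big(\frac1R+r\Big).
\]
On $\bb_{R\mu}$ we subtract $\mu^{-\gamma p}B_{\mu_{j,\eps},0}^p$. The difference is $o(\mu^{-N-2})$, so this ball contributes $o(1)$. Letting $R\to\infty$ proves \eqref{quad}.

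\emph{Step 2: the outer expansion.} Put $\varphi=c_N\cG[v^p]-\mu^{-2}w_\eps$. By the choice of $a_j$ and $y_j$, the value $\varphi(x)$ is obtained by integrating $(2\gamma\omega)^{-1}c_Nv^p$ against $G(x,\cdot)$, after removing on each $\bb_\delta(x_{j,\eps})$ the first-order Taylor polynomial of $G(x,\cdot)$ at $y_j$. If $x$ is at distance at least $2r$ from all the $y_j$, then \eqref{quad} bounds the contribution of the balls $\bb_r(y_j)$, and $v$ is bounded outside these balls. Hence $\varphi$ is locally bounded away from the points $x_{j,0}$. It vanishes on $\partial\Omega$ and solves $-\Delta\varphi=c_Nv^p$ away from the $y_j$. Also, $fv$ is bounded in $L^1$ and locally bounded away from the $x_{j,0}$. By elliptic estimates,
\begin{equation}\label{outer}
v=w_\eps+\mu^2\varphi+\cO(\eps),\qquad\varphi=\cO(1)\qquad\text{in }C^1_{\rm loc}(\overline\Omega\setminus\{x_{1,0},\dots,x_{n,0}\}).
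\end{equation}

\emph{Step 3: the Pohozaev identities.} Fix $r\in(0,\delta/2)$, and let $\cP_i$ be the quadratic form of Appendix \ref{app:poh} on $\partial\bb_r(y_i)$. Divide \eqref{poh1} by $\mu^{N-2}$, and use \eqref{ibp}, \eqref{L2} and \eqref{outer}. This gives
\begin{multline}\label{Pi}
2\gamma^2\omega\,\tau_\eps f(x_{i,0})\lambda_{i,0}^{2/\gamma}
=\cP_i(w_\eps)\\+\mu^2\Big(2\cP_i(w_\eps,\varphi)+2\gamma^2r\int_{\partial\bb_r(x_{i,0})}w^{2^*}\Big)+o(\tau_\eps+\mu^2).
\end{multline}
By \eqref{pohw} and \eqref{dF}, $\cP_i(w_\eps)=2\gamma^2\omega\,a_i\partial_{\lambda_i}F_0(\bm a,\bm y)$. So \eqref{Pi} proves \eqref{gradsmall} for the derivatives in $\bm\lambda$. In the same way, \eqref{poh2} proves it for the derivatives in $\bm x$. Moreover, $\sum_i\cP_i(w_\eps)=4\gamma^2\omega F_0(\bm a,\bm y)$.

\emph{Step 4: the term of order $\mu^2$.} Let $h_{i,\eps}$ be the regular part of $w_\eps$ at $y_i$. Near $y_i$,
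\[
\cD w_\eps=-\gamma w_\eps+\tilde h,\qquad\tilde h=(x-y_i)\cdot\nabla h_{i,\eps}+2\gamma h_{i,\eps}.
\]
Since $(\bm\lambda_0,\bm x_0)$ is critical, $\tilde h$ is the sum of an affine function tending to zero and a harmonic function $k$ with $|k|\le C|x-y_i|^2$. We insert this in \eqref{polar}. The affine part contributes $o(1)$. By Green's formula, $k(y_i)=0$ and \eqref{quad}, the function $k$ contributes
\[
\int_{\partial\bb_r(y_i)}(k\,\partial_\nu\varphi-\varphi\,\partial_\nu k)=-c_N\int_{\bb_r(y_i)}k\,v^p=\cO(r)+o(1).
\]
For the part $-\gamma w_\eps$ we sum over $i$ and apply Green's formula outside the balls. With $\Omega_r=\Omega\setminus\bigcup_i\bb_r(x_{i,0})$, this yields
\[
\sum_i2\cP_i(w_\eps,\varphi)=-\gamma c_N\int_{\Omega_r}w^{2^*}+\cO(r)+o(1).
\]
By \eqref{wexp}, $r\int_{\partial\bb_r(x_{i,0})}w^{2^*}=\omega\lambda_{i,0}^{2^*}r^{-N}+\cO(r^N)$. Since $\gamma c_N=2N\gamma^2$, the brackets in \eqref{Pi} add up to $-2N\gamma^2\cR+\cO(r)+o(1)$. As $\bm a$ and $\bm y$ do not depend on $r$, we may let $r\to0$ after $\eps\to0$. This proves \eqref{exp2}.
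\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Part (i) is Proposition \ref{conc}. Write $M=M(\bm x_0)$ and $f_i=f(x_{i,0})$. We have $\frac12\mu_{i,\eps}\partial_\mu\Psi(\mu_{i,\eps},x_{i,\eps})=I_i+\cO(\mu_\eps^{N-2})$, so the limit in (ii) follows from Proposition \ref{first}. In particular, $M\bm\lambda_0$ has non-negative entries. Pairing it with $\bm\Lambda(\bm x_0)$ gives $\rho(\bm x_0)\ge0$.

Suppose now that some $f_i$ is positive. By \eqref{ibp}, $I_i=(f_i+o(1))\lambda_{i,0}^{2/\gamma}\sigma(\mu_\eps)$ for every $i$. Proposition \ref{first}, applied to an index with $f_i>0$, shows that $\tau_\eps$ has a finite limit $\tau_0$. Together with \eqref{L2} it then gives, for all $i$,
\begin{equation}\label{system}
(M\bm\lambda_0)_i=\tau_0f_i\lambda_{i,0}^{q},\qquad \nabla_{x_i}F_0=\frac{\gamma\tau_0}2\lambda_{i,0}^{2/\gamma}\nabla f(x_{i,0}),\qquad q=\frac{6-N}{N-2}.
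\end{equation}
These are the equations for a critical point of $F_{\tau_0}$. Pairing the first one with $\bm\Lambda(\bm x_0)$ shows that $\tau_0>0$ if and only if $\rho(\bm x_0)>0$.

\emph{Case 1: $\rho(\bm x_0)>0$.} For large $t$, the matrix $t-M$ has positive entries and spectral radius $t-\rho(\bm x_0)<t$. By the Neumann series, $M^{-1}$ has positive entries. So $T(\bm\kappa)=M^{-1}(f_i\kappa_i^q)_i$ maps $(0,\infty)^n$ to itself.

If $N\ge5$, then $|q|<1$, and $T$ is a contraction with constant $|q|$ for the distance $\max_i|\ln(\kappa_i/\kappa_i')|$. By \eqref{system}, its unique fixed point is $\tau_0^{1/(q-1)}\bm\lambda_0$. Since $\lambda_{1,0}=1$, this determines $\tau_0$ and $\bm\lambda_0$.

If $N=4$, then $T$ is linear. The components of $\bm\lambda_0$ with $f_i>0$ form a positive eigenvector, with eigenvalue $1/\tau_0$, of the corresponding block of $T$. This block has positive entries, so the Perron--Frobenius theorem determines $\tau_0$, and determines these components up to a factor. The other components follow from $\bm\lambda_0=\tau_0T\bm\lambda_0$, and the factor from $\lambda_{1,0}=1$.

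\emph{Case 2: $\rho(\bm x_0)=0$.} Now $\tau_0=0$, and $(\bm\lambda_0,\bm x_0)$ is a critical point of $F_0$ with value $0$. Hence $\bm\lambda_0=\bm\Lambda(\bm x_0)$ and $|\bm\lambda_0|^2\nabla\rho(\bm x_0)=2\nabla_{\bm x}F_0=0$.

As in \cite{KL,KL3}, we use analyticity to discard the leading term. The function $H$ is harmonic on $\Omega\times\Omega$, so $F_0$ is real analytic. By the gradient inequality of {\L}ojasiewicz \cite{Lo}, there is $\eta>0$ such that $|F_0|\le C|\nabla F_0|^{1+\eta}$ near $(\bm\lambda_0,\bm x_0)$. Thus \eqref{gradsmall} gives $F_0(\bm a_\eps,\bm y_\eps)=o(\tau_\eps+\mu_\eps^2)$, and \eqref{exp2} becomes \eqref{rate}. \qed

\section{Proofs of Theorems \ref{sharp} and \ref{example}}\label{sec:constr}

Let $\|u\|^2=\int|\nabla u|^2$, and let $\Pi$ be the orthogonal projection of $\dot H^1(\R^N)$ onto $H^1_0(\Omega)$. Put
\[
E_\eps(u)=\frac12\int(|\nabla u|^2+\eps Vu^2)-2\gamma^2\int u_+^{2^*},\qquad E_*=E_0(B).
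\]
For $z=(\mu_i,y_i)_{i\le n}$, let $U_z=\sum_i\Pi B_{\mu_i,y_i}$, and let $T_z$ be the span of the derivatives of $U_z$ with respect to $z$. We use the standard finite-dimensional reduction in the following form; see \cite{Rey90,MuP,RV}.

\begin{lemma}\label{LS}
Fix $n$, a compact set $X\subset\Omega_*^n$ and $C_0\ge1$. There are $\eta,C>0$ with the following property. If $\eps\|V\|_\infty\le\eta$, $\bm y\in X$ and $\mu_i\le\min(\eta,C_0\mu_j)$ for all $i,j$, then there is a unique small $\varphi_z\perp T_z$ such that $\nabla E_\eps(U_z+\varphi_z)\in T_z$, and $\|\varphi_z\|\le C\|E_\eps'(U_z)\|$. The function $\tilde E(z)=E_\eps(U_z+\varphi_z)$ is $C^1$ and satisfies
\[
|\tilde E(z)-E_\eps(U_z)|\le C\|E_\eps'(U_z)\|^2 .
\]
If $z$ is an interior critical point of $\tilde E$, then $U_z+\varphi_z$ solves \eqref{eq}.
\end{lemma}

Let $\mu=\max_i\mu_i$. By the maximum principle, $\Pi B_{\mu_i,y_i}=B_{\mu_i,y_i}+\cO(\mu^\gamma)$. We recall from \cite{Rey90,BLR} that $E_0(U_z)=nE_*+\cO(\mu^{N-2})$, and that for $n=1$
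\[
E_0(U_z)=E_*+(\gamma\omega\phi(y)+o(1))\mu^{N-2}.
\]
Moreover, $|U_z^p-\sum_iB_{\mu_i,y_i}^p|\lesssim\mu^\gamma\sum_iB_{\mu_i,y_i}^{p-1}$, and $B_{\mu_i,y_i}^{p-1}\le|x-y_i|^{-2}$ lies in $L^{2N/(N+2)}(\Omega)$. Dominated convergence therefore gives
\begin{equation}\label{err}
\|E_\eps'(U_z)\|\le o(\mu^\gamma)+C\eps\|VU_z\|_{2N/(N+2)} .
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}\label{sec:sharp}

For a profile $P$, put $\Psi_P(t,\xi)=\int_{\R^N}PB_{t,\xi}^2$. In case (a), let $s=8$ and let $P>0$ be the polynomial of Lemma \ref{well}. In case (b), let $P=e^{-|x|^2}$. Then $\Psi_P\lesssim\min(t^2,t^{2-N})$, and $\Psi_P\to0$ as $|\xi|\to\infty$, locally uniformly in $t$. In both cases $s<N-4$, $P\lesssim(1+|x|)^s$, and there is a compact set $Z\subset(0,\infty)\times\R^N$ with
\begin{equation}\label{wellZ}
\max_Z\Psi_P>\max_{\partial Z}\Psi_P .
\end{equation}

Choose disjoint closed balls $\overline{\bb_{2r_j}(\zeta_{j,k})}\subset\Omega\setminus\{x_*\}$, for $1\le k\le j<\infty$, which shrink to $x_*$ as $j\to\infty$. Let $g$ be a smooth function with values in $[0,1]$ whose zero set is $\{x_*\}\cup\bigcup_{j,k}\overline{\bb_{r_j}(\zeta_{j,k})}$. Let $\chi\ge0$ be smooth, supported in $\bb_2$ and equal to $1$ on $\bb_1$. Define
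\[
-V=g+\sum_jf_j,\qquad f_j(x)=\alpha_j\sum_{k=1}^j\chi\Big(\frac{x-\zeta_{j,k}}{r_j}\Big)\,\nu_j^s\,P\Big(\frac{x-\zeta_{j,k}}{\nu_j}\Big).
\]
For $\nu\le1$, the functions $\nu^sP(\cdot/\nu)$ are bounded in $C^\infty_{\rm loc}$ in case (a), and in $C^s$ in case (b). So we can fix $\alpha_j>0$, independently of $\nu_j\in(0,1]$, such that $f_j$ has norm at most $2^{-j}$ in $C^j$, respectively in $C^s$. Whatever the $\nu_j$, the function $V$ then has the required regularity and sign, and $|V|\le2$.

Fix $j$. Apply Lemma \ref{LS} with $n=j$ and $X=\prod_k\overline{\bb_{r_j}(\zeta_{j,k})}$, and fix an admissible $\eps_j\in(0,1/j)$. It remains to choose $\nu=\nu_j$. The following estimates hold as $\nu\to0$. They use only $|V|\le2$ and the form of $V$ on the balls $\bb_{r_j}(\zeta_{j,k})$, so they are uniform in the other $\nu_l$.

Let $z=(\nu t_k,\zeta_{j,k}+\nu\xi_k)_{k\le j}$ with $(t_k,\xi_k)\in Z$. Since $s+2<N-2$,
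\[
\int_\Omega VU_z^2=-\alpha_j\nu^{s+2}\sum_k\Psi_P(t_k,\xi_k)+o(\nu^{s+2}).
\]
Pick $\theta$ with $\frac s2+1<\theta<\min(\gamma,s+2)$. On $\bb_{r_j}(\zeta_{j,k})$ we have
\[
|VU_z|\lesssim\nu^\theta(\nu+|x-\zeta_{j,k}|)^{s-\gamma-\theta},
\]
and elsewhere $|VU_z|\lesssim\nu^\gamma$. As $s-\gamma-\theta>-\frac{N+2}2$, this gives $\|VU_z\|_{2N/(N+2)}\lesssim\nu^\theta$. By \eqref{err}, $\|E_{\eps_j}'(U_z)\|^2=o(\nu^{s+2})$. Hence, uniformly on $Z^j$,
\[
\tilde E(z)=jE_*-\frac{\eps_j\alpha_j}2\,\nu^{s+2}\Big(\sum_k\Psi_P(t_k,\xi_k)+o(1)\Big).
\]
By \eqref{wellZ}, $\tilde E$ has an interior minimum for small $\nu$. We obtain a solution $u_{\eps_j}$. If $\nu_j$ is small enough, then $\|u_{\eps_j}\|^2\ge j\|B\|^2-1$, and the Dirichlet energy of $u_{\eps_j}$ outside the balls $\bb_{r_j}(\zeta_{j,k})$ is at most $1/j$. This proves (a) and (b).

For (c), keep one ball $\bb^j=\bb_{r_j}(\zeta_{j,1})$ for each $j$. Let $f_j\ge0$ be smooth, supported in the double ball and positive on $\overline{\bb^j}$, with $C^j$ norm at most $2^{-j}$. We choose it so that $f_j^{N-2}/\phi^2$ is larger at the centre of $\bb^j$ than anywhere on $\partial\bb^j$. Let $-V=g+\sum_jf_j$. For fixed $j$, we follow the one-peak construction of \cite{Rey90,MoP}. Take $\mu=t\eps^{1/(N-4)}$ and $y\in\overline{\bb^j}$. Since $\eps^2\|U_z\|_2^2=o(\mu^{N-2})$, estimate \eqref{err} gives
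\[
\tilde E(\mu,y)=E_*+\eps^{\frac{N-2}{N-4}}\Big(\gamma\omega\phi(y)t^{N-2}-\frac{t^2}2f_j(y)\int_{\R^N}B^2+o(1)\Big),
\]
locally uniformly in $t$. The minimum in $t$ of the leading term is a negative constant times $(f_j^{N-2}/\phi^2)^{1/(N-4)}$. So $\tilde E$ has an interior local minimum for small $\eps$. Choosing $\eps_j$ small enough proves (c). \qed

If $N\ge7$, the argument for (a) also applies to $s=2$ and $P=1-|x|^2$. Indeed, $\Psi_P$ is then a positive multiple of $t^2(1-|\xi|^2-\frac N{N-6}t^2)$, which has a strict local maximum. This gives the smooth sign-changing potential mentioned in the introduction.

\subsection{Proof of Theorem \ref{example}}

We first prescribe the function $w$, and then take the set where it is positive as the domain.

\emph{Step 1: the domain.} Let $\mathfrak m=\sum_k\frac{q_k}2(\delta_{e_k}+\delta_{-e_k})$ be a probability measure on $\mathbb S^{N-1}$, with finitely many atoms and $q_k>0$. Put
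\[
g(x)=\int|x-e|^{2-N}d\mathfrak m(e),\qquad h=1-g,\qquad w=|x|^{2-N}+h .
\]
The function $w$ is even and invariant under the Kelvin transform $u^*(x)=|x|^{2-N}u(x/|x|^2)$. The function $h$ is harmonic in $\bb_1$, and $h=\cO(|x|^2)$ near $0$. Fix $r=\frac14$, so that $|h|\le3^{2-N}|x|^{2-N}$ on $\bb_r$, and define
\[
\cR'=2\int_{\bb_r}\big(w^{2^*}-|x|^{-2N}-2^*|x|^{-N-2}h\big)+2\int_{\bb_1\setminus\bb_r}w_+^{2^*}-\frac{2\omega}{Nr^N}.
\]
As $\mathfrak m$ tends weakly to the uniform measure, $h\to0$ in $C^2_{\rm loc}(\bb_1)$, while $w_+\le1+|x|^{2-N}$. By dominated convergence, $\cR'\to-2\omega/N$. So we can choose $\mathfrak m$ with $\cR'<0$.

We can also make $0$ a regular value of $w$. The derivative of $w(x)$ with respect to the weights, subject to $\sum_kq_k=1$, vanishes only if $|x-e_k|^{2-N}+|x+e_k|^{2-N}$ is independent of $k$. By strict convexity, this means that $|x\cdot e_k|$ is independent of $k$. For $x\ne0$ this is impossible once the $e_k$ are dense enough. By parametric transversality, a small change of the weights achieves our aim.

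Then $\Omega'=\{w>0\}\cup\{0\}$ is a smooth open set whose complement is compact and contains a neighbourhood of each atom. It is connected. Indeed, by the maximum principle every bounded component contains $0$. If the component of $0$ were bounded, then $h=-|x|^{2-N}<0$ on its boundary, which contradicts $h(0)=0$.

Let $\iota(\xi)=e_1+\xi/|\xi|^2$. Then $\Omega=\iota^{-1}(\Omega')\cup\{0\}$ is a smooth bounded domain. The map $u\mapsto|\xi|^{2-N}u\circ\iota$ is an isometry of $\dot H^1$ and of $L^{2^*}$ which sends bubbles to bubbles. It carries the functional on $\Omega'$ with potential $-(1+|x|^2)^{-2}$ to the functional on $\Omega$ with the smooth negative potential
\[
V(\xi)=-(1+2e_1\cdot\xi+2|\xi|^2)^{-2}.
\]
It sends $B_{\mu,0}$ and $B_{1/\mu,0}$ to bubbles of scale $\mu/(1+\mu^2)$, whose centres tend to $-e_1$ and $0$ as $\mu\to0$. So Lemma \ref{LS} applies near this pair, and we may compute on $\Omega'$.

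The functional is invariant under $u\mapsto u(-\,\cdot)$ and $u\mapsto u^*$. By uniqueness of $\varphi_z$, so is $\tilde E$. The nearby pairs of bubbles fixed by this finite group are exactly the pairs $\{B_{\mu,0},B_{1/\mu,0}\}$. It therefore suffices to find a critical point of $\tilde E$ as a function of $\mu$.

\emph{Step 2: the energy.} Let $U=\Pi(B_{\mu,0}+B_{1/\mu,0})$, where $\Pi$ now refers to $\Omega'$. On $\partial\Omega'$ the sum of the two bubbles equals $\mu^\gamma(g+\cO(\mu^2))$. By the maximum principle,
\[
U=B_{\mu,0}+\mu^\gamma(h+\cO(\mu^2))\qquad\text{on }\Omega'\cap\bb_1 .
\]
On this set, $|U^p-B_{\mu,0}^p-B_{1/\mu,0}^p|\lesssim\mu^{\gamma+2}|x|^{-2}$. By Kelvin invariance, $\|E_0'(U)\|\lesssim\mu^{\gamma+2}$.

Let $\beta$ be the continuous function which equals $\mu^\gamma|x|^{2-N}$ outside $\bb_r$, and $B_{\mu,0}$ plus a constant inside. Then $\|\beta-B_{\mu,0}\|\lesssim\mu^{\gamma+2}$. With $U'=\Pi(\beta+\beta^*)$, and since $2(\gamma+2)=N+2$, we get
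\[
E_0(\beta)=E_*+\cO(\mu^{N+2}),\qquad E_0(U)=E_0(U')+\cO(\mu^{N+2}).
\]
The function $U'$ is explicit. It equals $\beta+\mu^\gamma h$ on $\bb_r$, and $\mu^\gamma w_+$ on $\bb_1\setminus\bb_r$. The measure $-\Delta\beta$ is radial and supported in $\overline{\bb_r}$, and $h$ has zero spherical means. Hence $\|U'\|^2=2\int U'(-\Delta\beta)=2\|\beta\|^2$. For the same reason $\int_{\bb_r}\beta^ph=0$. Moreover, on $\bb_r$,
\[
\big|(\beta+\mu^\gamma h)^{2^*}-\beta^{2^*}-2^*\mu^\gamma\beta^ph\big|\lesssim\mu^{2\gamma}\beta^{p-1}h^2\lesssim\mu^N .
\]
Dominated convergence gives $\int (U')^{2^*}=2\int\beta^{2^*}+(\cR'+o(1))\mu^N$. Therefore
\[
E_0(U)=2E_*-(2\gamma^2\cR'+o(1))\mu^N .
\]
The potential term satisfies $\int(1+|x|^2)^{-2}U^2=(2+o(1))\sigma(\mu)$. Its contribution to $\|E_\eps'(U)\|^2$ is $\cO(\eps^2\sigma(\mu))$.

\emph{Step 3: conclusion.} Let $\nu\to0$, $\eps=\nu^N/\sigma(\nu)$ and $\mu=t\nu$. By Step 2 and Lemma \ref{LS},
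\[
\tilde E=2E_*+\nu^N\big(2\gamma^2|\cR'|\,t^N-t^2+o(1)\big),
\]
locally uniformly in $t>0$. This function has an interior local minimum. We obtain solutions $u_\eps$ on $\Omega$ which differ by $o(1)$ in $L^{2^*}$ from two separated bubbles of scale comparable to $\nu$. By Theorem \ref{main}(i), $u_\eps-\sum_iB_{\mu_{i,\eps},x_{i,\eps}}\to0$ in $L^{2^*}(\Omega)$. Comparing the two decompositions, $n=2$ and $\mu_\eps$ is comparable to $\nu$. So $\tau_\eps$ is comparable to $\mu_\eps^2$. Theorem \ref{main}(iii) now gives $\rho(\bm x_0)=0$ and $\cR(\bm\lambda_0,\bm x_0)<0$. \qed

\appendix

\section{Computations with polynomials}\label{app:comp}

For a polynomial $Q$ of degree at most $N-5$, let
\[
\cL(Q)=\int_{\R^N}QK=\frac12\,\partial_t\Big|_{t=1}\int_{\R^N}QB_{t,0}^2 .
\]

\begin{lemma}\label{moments}
If $5\le N\le14$, then $\cL(Q)>0$ for every non-zero polynomial $Q\ge0$ of degree at most $N-5$. If $N\ge15$, there is a polynomial $a$ of degree at most $2$ with $\cL(a(|x|^2)^2)<0$.
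\end{lemma}

\begin{proof}
By scaling, $\cL(|x|^{2k})=(k+1)\int|x|^{2k}B^2$. Evaluating the Beta integrals, we find, for $2k\le N-5$,
\[
m_k:=\frac{\cL(|x|^{2k})}{\cL(1)}=(k+1)\prod_{l=0}^{k-1}\frac{N+2l}{N-6-2l}>0 .
\]
Direct expansion gives, for $N\ge9$, $N\ge11$ and $N\ge13$ respectively,
\begin{align*}
m_0m_2-m_1^2&=\frac{N(N-2)(18-N)}{(N-6)^2(N-8)},\\
m_1m_3-m_2^2&=\frac{N^2(N+2)(N-2)(38-N)}{(N-6)^2(N-8)^2(N-10)},\\
\det(m_{i+j})_{i,j=0}^2&=\frac{96\,N^2(N+2)(N-2)^2(N-3)\,(44-3N)}{(N-6)^3(N-8)^3(N-10)^2(N-12)}.
\end{align*}
For instance, if $N=14$, then $(m_0,\dots,m_4)=(1,\frac72,14,84,1050)$, and the three numbers are $\frac74$, $98$ and $\frac{539}2$.

Let $N\le14$. The spherical mean of $Q$ is $\bar Q(|x|^2)$, where $\bar Q$ is non-zero, non-negative on $[0,\infty)$, and of degree at most $d=\lfloor\frac{N-5}2\rfloor\le4$. Such a polynomial is a sum of terms $a(t)^2$ and $t\,b(t)^2$, each of degree at most $d$. So it suffices that the matrices $(m_{i+j})_{0\le i,j\le d/2}$ and $(m_{i+j+1})_{0\le i,j\le(d-1)/2}$ be positive definite. Their leading principal minors are among $m_0$, $m_1$ and the three numbers above, and these are positive.

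If $N\ge15$, the last determinant is negative. So the form $a\mapsto\cL(a(|x|^2)^2)$ takes a negative value.
\end{proof}

\begin{lemma}\label{well}
If $N\ge15$, there is a positive polynomial $P$ of degree $8$ such that $\Psi_P(t,\xi)=\int_{\R^N}PB_{t,\xi}^2$ has a strict local maximum in $(0,\infty)\times\R^N$.
\end{lemma}

\begin{proof}
With $a$ from Lemma \ref{moments}, let $P_\kappa=a(|x|^2)^2+\kappa(1+|x|^8)$ and $\psi_\kappa(t)=\Psi_{P_\kappa}(t,0)$. Then $\psi_\kappa$ is a polynomial, and $\psi_\kappa'(t)=2t\,\cL(P_\kappa(t\,\cdot))$. The quotient $\cL(P_0(t\,\cdot))/\cL(1+t^8|x|^8)$ is negative at $t=1$ and has non-negative limits at $0$ and $\infty$. So it attains a minimum $-\kappa_0<0$ at some $t_0>0$. Thus $\psi_{\kappa_0}'\ge0$ and $\psi_{\kappa_0}'(t_0)=\psi_{\kappa_0}''(t_0)=0$.

The function $(t,\xi)\mapsto B_{t,\xi}(x)^2$ is a power of the Poisson kernel of hyperbolic space. It satisfies the following equation, and hence so does $\Psi_P$:
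\[
t^2(\partial_t^2+\Delta_\xi)\Psi_P-(N-1)\,t\,\partial_t\Psi_P=-2(N-2)\Psi_P .
\]
It follows that $\Delta_\xi\Psi_{P_{\kappa_0}}(t_0,0)<0$. By radial symmetry and continuity, for $(\kappa,t)$ near $(\kappa_0,t_0)$ and small $\xi$,
\[
\Psi_{P_\kappa}(t,\xi)\le\psi_\kappa(t)-c|\xi|^2 .
\]
Fix a small $\eta>0$ with $\psi_{\kappa_0}'(t_0-\eta)>0$. For $\kappa$ slightly below $\kappa_0$, we have $\psi_\kappa'(t_0-\eta)>0>\psi_\kappa'(t_0)$. So $\psi_\kappa$ has a strict local maximum in $(t_0-\eta,t_0)$, and $P=P_\kappa$ has the required property.
\end{proof}

\section{Classical asymptotic analysis}\label{app:sep}

We prove Proposition \ref{conc}, following the scheme of \cite{DH,DL} and \cite[Appendix B]{KL}. We quote two facts, which are Claim B.5 and Claims B.1--B.3 of \cite{KL}. Their proofs do not involve the sign of $V$; there, it is first used in Claim B.4.

\begin{enumerate}
\item[(F1)] There are finite non-empty sets $S_\eps$ of critical points of $u_\eps$ such that $\dist(x,S_\eps)^\gamma u_\eps(x)\le C$ on $\Omega$, and $\dist\big(y,\partial\Omega\cup(S_\eps\setminus\{y\})\big)^\gamma u_\eps(y)\ge1$ for $y\in S_\eps$.

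\item[(F2)] Let $y_\eps$ be critical points of $u_\eps$ with $\bb_{3R_\eps}(y_\eps)\subset\Omega$. Suppose that $|x-y_\eps|^\gamma u_\eps\le C$ on this ball, and that $R_\eps^\gamma\sup_{\bb_{R_\eps}(y_\eps)}u_\eps\to\infty$. Put $\mu=u_\eps(y_\eps)^{-1/\gamma}$. Then, along a subsequence, there are $r_\eps\le R_\eps$ with $r_\eps/\mu\to\infty$ for which (a)--(c) of Proposition \ref{local} hold, with convergence in $C^1_{\rm loc}$ in (a). Moreover, either $r_\eps=R_\eps$ or $h(0)=1$.
\end{enumerate}

Claim B.3 is stated for $r_\eps\to0$. This serves only to remove the potential in the limit, which is automatic here since $\eps\to0$. By Proposition \ref{local}, $h(0)\le0$. Hence $r_\eps=R_\eps$ in (F2).

Let $d_\eps$ be the minimum of the mutual distances between points of $S_\eps$ and of their distances to $\partial\Omega$. Pass to a subsequence. If $\dist(S_\eps,\partial\Omega)/d_\eps\to\infty$, let $y_\eps$ belong to a pair of points at distance $d_\eps$. Otherwise, let $y_\eps$ be a point of $S_\eps$ closest to $\partial\Omega$. Put $\tilde u=d_\eps^\gamma u_\eps(y_\eps+d_\eps\,\cdot)$. The rescaled domains converge to some $\Omega_0$, and the rescaled sets $S_\eps$ to a $1$-separated set $S\ni0$ at distance at least $1$ from $\partial\Omega_0$. Up to a rotation, there are three cases.
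\begin{enumerate}
\item[(A)] $d_\eps\to0$, $\Omega_0=\R^N$, and $S$ has at least two points.
\item[(B)] $d_\eps\to0$, $\Omega_0=\{x_N>-m\}$ with $m\ge1$, and $S\subset\{x_N\ge0\}$.
\item[(C)] $d_\eps$ has a positive limit, and $\Omega_0$ is similar to $\Omega$.
\end{enumerate}
By (F1), $\tilde u$ is locally bounded on $\overline{\Omega_0}\setminus S$, and its values at the points converging to a given point of $S$ stay away from $0$.

\emph{Every point of $S$ is a blow-up point.} Suppose that none is. Then $\tilde u$ converges to a positive solution of $-\Delta U=c_NU^p$ on $\Omega_0$ with zero boundary values. In case (A), $U$ has two critical points, whereas it is a bubble by \cite{CGS}. In case (B), no such solution exists by \cite{GS}. In case (C), $u_\eps$ would be bounded.

So $\tilde u$ blows up at some point of $S$, and (F2) applies there with $R_\eps=d_\eps/6$. It shows that $\tilde u\to0$ on a small sphere around that point. By Harnack's inequality, $\tilde u\to0$ locally uniformly away from the blow-up points. The lower bound from (F1) then forces every point of $S$ to be a blow-up point.

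\emph{The limit function.} We apply (F2) at each point of $S$. Harnack's inequality shows that the scales of any two of these bubbles are comparable. Together with its boundary version, it shows that $\tilde u(0)\tilde u$ converges in $C^1_{\rm loc}(\overline{\Omega_0}\setminus S)$. The limit $W$ is positive, harmonic in $\Omega_0\setminus S$ and zero on $\partial\Omega_0$. At each $y\in S$ it has a pole $\lambda_y|x-y|^{2-N}$, with $\lambda_y>0$ and $\lambda_0=1$. Put $h=W-|x|^{2-N}$. Up to a dilation and a positive factor, this is the function in Proposition \ref{local}, so $h(0)\le0$.

In case (A), the Riesz decomposition gives $W\ge|x|^{2-N}+\lambda_y|x-y|^{2-N}$ for $y\in S\setminus\{0\}$. So $h(0)>0$, a contradiction.

In case (B), the points $y_\eps$ approach $\partial\Omega$, where $V<0$. So $|\nabla f|\le Cf$ on $\bb_{r_\eps}(y_\eps)$, and the second quantity in \eqref{locbal} is $\cO(r_\eps\theta_\eps J)=o(1)$. Hence $\nabla h(0)=0$. On the other hand, let $\bar y$ be the reflection of $y$ in $\partial\Omega_0$. The Riesz decomposition on the half-space reads
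\[
W=\sum_{y\in S}\lambda_y\big(|x-y|^{2-N}-|x-\bar y|^{2-N}\big)+c\,(x_N+m),\qquad c\ge0 .
\]
We have $y_N\ge0>\bar y_N$ for all $y\in S$. So every term of $h$ has a non-negative $x_N$-derivative at $0$, and the reflected poles have a positive one. Thus $\partial_Nh(0)>0$, again a contradiction.

Only case (C) remains. There $S_\eps$ has bounded cardinality, and we take its elements as the points $x_{i,\eps}$. The convergence to $B$, and the upper bound near these points, are given by (F2). The convergence to $W$ gives the upper bound elsewhere, and it identifies the limit of $\mu_\eps^{-\gamma}u_\eps$ as $\sum_i\lambda_{i,0}G(\cdot,x_{i,0})$. \qed

\section{Pohozaev identities}\label{app:poh}

On a ball $\bb=\bb_r(y)$ with outer normal $\nu$, define
\begin{align*}
\cP(u)&=\int_{\partial\bb}\Big(r(\partial_\nu u)^2-\frac r2|\nabla u|^2+\gamma u\,\partial_\nu u\Big),\\
\cT(u)&=\int_{\partial\bb}\Big(\frac12|\nabla u|^2\nu-\partial_\nu u\,\nabla u\Big).
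\end{align*}
Multiplying $-\Delta u=c_Nu^p+\eps fu$ by $\cD u$ and by $\nabla u$ gives
\begin{align}
-\eps\int_\bb fu\,\cD u&=\cP(u)+2\gamma^2r\int_{\partial\bb}u^{2^*},\label{poh1}\\
-\frac\eps2\int_\bb u^2\nabla f&=\cT(u)-\int_{\partial\bb}\Big(2\gamma^2u^{2^*}+\frac\eps2fu^2\Big)\nu.\label{poh2}
\end{align}
For any $C^1$ function $u$, integration by parts gives
\begin{equation}\label{ibp}
-\int_\bb fu\,\cD u=\int_\bb\Big(f+\frac12(x-y)\cdot\nabla f\Big)u^2-\frac r2\int_{\partial\bb}fu^2 .
\end{equation}
If $w=\lambda|x-y|^{2-N}+h$ with $h$ harmonic near $\overline\bb$, the mean value property gives
\begin{equation}\label{pohw}
\cP(w)=-2\gamma^2\omega\,\lambda\,h(y),\qquad\cT(w)=2\gamma\omega\,\lambda\,\nabla h(y).
\end{equation}
For such $w$ and any $C^1$ function $\varphi$, we may integrate the tangential gradients by parts on $\partial\bb$ and use $\Delta w=0$. This shows that the symmetric bilinear form associated with $\cP$ satisfies
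\begin{equation}\label{polar}
2\cP(w,\varphi)=\int_{\partial\bb}\big(\cD w\,\partial_\nu\varphi-\varphi\,\partial_\nu\cD w\big).
\end{equation}

\end{document}
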